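\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{example}{\bf Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Polar order of hard convex particles in Onsager's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether shape alone can make a fluid of hard convex particles polar in Onsager's theory. We show that below a universal packing fraction, all minimizers of the free energy are apolar for every achiral convex particle, however long or flat. At high density, convex bodies of revolution reproduce in a limit every rotation invariant pair potential that has no dipolar term. In particular, there are smooth convex particles with ferroelectric, cubatic and tetrahedral minimizers.
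\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K\subset\R^3$ be a convex body of volume $|K|>0$ and let $\mu$ be the Haar probability measure on $G=O(3)$. A translate of $gK$ meets $K$ exactly when the translation vector lies in $K-gK=\{x-gy: x,y\in K\}$. The reduced excluded volume of the two particles is
\[
v(g):=\frac{|K-gK|}{|K|},\qquad g\in G.
\]
It is continuous, it satisfies $v(g^{-1})=v(g)$, and it does not change when $K$ is translated. Onsager's free energy at packing fraction $\varphi>0$ is the functional
\begin{equation}\label{eq:F}
\cF_\varphi(\rho):=\Ent(\rho)+\frac{\varphi}{2}\iint v(g^{-1}g')\rho(g)\rho(g')\,d\mu\,d\mu,
\qquad \Ent(\rho):=\int\rho\log\rho\,d\mu,
\end{equation}
on probability densities $\rho$. It goes back to \cite{Onsager} and is the basic model of orientational order driven by entropy. We refer to \cite{Ball,Vollmer} for its mathematical theory.

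Let $\Gamma\subset G$ be the group of maps that preserve $K$ up to translation. The energy in \eqref{eq:F} sees only the image of $\rho$ in $G/\Gamma$. By strict convexity of the entropy, minimizers are therefore densities on $G/\Gamma$. If $K$ is achiral, for instance if it has a mirror plane, then $G/\Gamma$ is the set of rotated copies of $K$ and \eqref{eq:F} describes a one-component fluid. If $K$ is chiral, \eqref{eq:F} describes a mixture of $K$ and its mirror image.

If $K$ is a body of revolution, an orientation is a unit vector $m\in S^2$. The excluded volume is then a function $v_K(m\cdot m')$, and
\[
\cF_\varphi(\rho)=\Ent(\rho)+\frac\varphi2\,\cE_{v_K}(\rho),\qquad
\cE_k(\rho):=\iint k(m\cdot m')\rho(m)\rho(m')\,d\sigma\,d\sigma,
\]
where $\sigma$ is the uniform probability measure on $S^2$. We use the same symbol $\cE_k$ for the energy of a probability measure. We write $P_\ell$ for the Legendre polynomials. Piastra and Virga \cite{PV15} proved that $v_K$ has no dipolar term:
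\begin{equation}\label{eq:nodipole}
\int_{-1}^1 t\,v_K(t)\,dt=0 .
\end{equation}

This paper is about the following question: can a tapered convex shape, with no other interaction, force the particles to point the same way? More generally, which orientational phases can the excluded volume of a convex body produce? We fix the terminology first.

\begin{definition}[Polar]
A density $\rho$ is apolar if $\rho(-g)=\rho(g)$ for all $g$, and polar otherwise. For a body of revolution, apolar means $\rho(-m)=\rho(m)$.
\end{definition}

\begin{definition}[Ferroelectric]
A density $\rho$ on $S^2$ is ferroelectric if its polarization $\int m\,\rho(m)\,d\sigma$ is not zero.
\end{definition}

Our first result rules out polar order in the dilute regime, uniformly in the shape.

\begin{theorem}[No polar order at low packing fraction]\label{thm:dilute}
There is a universal constant $\varphi_0>0$ such that every minimizer of $\cF_\varphi$ is apolar in each of the following cases:
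\begin{enumerate}
\item[$(i)$] $K$ is any convex body and $\varphi<\varphi_0$;
\item[$(ii)$] $K$ is a convex body of revolution and $\varphi<1/12$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is not a high temperature statement. The function $v$ is not bounded uniformly in $K$, and slender rods order at packing fractions that tend to zero with their thickness \cite{Onsager}. Theorem \ref{thm:dilute} covers these ordered phases, which are the ones for which Onsager's approximation was designed.
\end{remark}

The situation at high density is the opposite. The next theorem says that \eqref{eq:nodipole} is the only constraint on any finite number of nonconstant Legendre coefficients of $v_K$, up to a common positive factor. In addition, all the remaining coefficients can be made nonnegative.

\begin{theorem}[Prescribed excluded volume]\label{thm:kernel}
Let $L\ge2$ and $b_2,\dots,b_L\in\R$. There are constants $a,\eta>0$ and a strictly convex body of revolution $K$, with real analytic boundary and as close to the unit ball as we wish, such that
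\begin{equation}\label{eq:kernel}
v_K=a+\eta\sum_{\ell=2}^L b_\ell P_\ell+r .
\end{equation}
Here $r$ is a finite sum, with positive coefficients, of Legendre polynomials of odd degrees larger than $L$.
\end{theorem}

The term $r$ only penalizes rapid oscillations of $\rho$, and it has no effect in the limit $L\to\infty$. For $k\in C([-1,1])$ and $\beta\ge 0$, set $\cG_\beta:=\Ent+\frac\beta2\cE_k$. A \emph{ground state} of $k$ is a probability measure on $S^2$ that minimizes $\cE_k$. Distances between probability measures refer to a fixed metric for weak convergence.

\begin{theorem}[Universality]\label{thm:universal}
Let $k\in C([-1,1])$ satisfy $\int_{-1}^1 t\,k(t)\,dt=0$. There are strictly convex bodies of revolution $K_n$, with real analytic boundary, and constants $\eta_n>0$ with the following properties.
\begin{enumerate}
\item[$(i)$] Let $\beta>0$ and let $\rho_n$ minimize $\cF_{\beta/\eta_n}$ for the body $K_n$. Then $(\rho_n)$ is relatively compact in $L^1$, and all its limit points minimize $\cG_\beta$.
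\item[$(ii)$] For every $\varepsilon>0$ there are $n$ and $\varphi_1$ such that, for all $\varphi\geq\varphi_1$, every minimizer of $\cF_\varphi$ for the body $K_n$ is within distance $\varepsilon$ of a ground state of $k$.
\end{enumerate}
\end{theorem}

Three choices of $k$ give the following phases.

\begin{corollary}\label{cor:phases}
Fix $\varepsilon>0$. For each of the following properties there is a strictly convex body of revolution, with real analytic boundary, such that every minimizer $\rho$ of $\cF_\varphi$ has this property for all sufficiently large $\varphi$.
\begin{enumerate}
\item[$(i)$] \emph{Ferroelectric:} $|\int m\,\rho(m)\,d\sigma|>1-\varepsilon$.
\item[$(ii)$] \emph{Cubatic:} $\rho$ is within $\varepsilon$ of a measure that gives mass $1/3$ to each of three orthogonal axes.
\item[$(iii)$] \emph{Tetrahedral:} $\rho$ is within $\varepsilon$ of the uniform measure on the vertices of a regular tetrahedron.
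\end{enumerate}
In cases $(ii)$ and $(iii)$, no minimizer is axially symmetric if $\varepsilon$ is small.
\end{corollary}

\begin{remark}
The values of $\varphi$ at which our examples order are much larger than $1$. Theorem \ref{thm:universal} and Corollary \ref{cor:phases} are thus statements about Onsager's functional, not about a true gas of hard particles. We do not know whether polar minimizers can occur between the thresholds of Theorem \ref{thm:dilute} and $\varphi=1$.
\end{remark}

\begin{remark}
The term $r$ in \eqref{eq:kernel} cannot be dropped in general. The Brunn--Minkowski inequality gives $v_K(t)\ge 8=v_K(-1)$, so $a-\eta P_3$ is never an excluded volume.
\end{remark}

We now place these results in the literature and indicate what is new in the proofs. Onsager \cite{Onsager} treated thin rods, for which the kernel is proportional to $\sqrt{1-t^2}$. For the Maier--Saupe kernel $-t^2$, all critical points are axially symmetric \cite{FS,LZZ}. Vollmer \cite{Vollmer} analyzed the first bifurcation for the rod kernel. Ball \cite{Ball} constructed critical points without axial symmetry, and asked whether minimizers are axially symmetric for general kernels, and in particular for the rod kernel. Corollary \ref{cor:phases} shows that the answer for general kernels is negative even among excluded volumes of smooth convex bodies. It says nothing about the rod kernel.

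Ferroelectric nematics have been observed for molecules with large electric dipoles \cite{Chen}, and in simulations of tapered particles with attractive forces \cite{BRZ}. For hard convex bodies of revolution, the known results point against polar order. The excluded volume is smallest for antiparallel particles \cite{PMVZ}, and its dipolar term vanishes \cite{PV15}. Neither fact controls the higher odd coefficients, and so neither decides whether minimizers are apolar. In the plane, Taylor \cite{Taylor} studied which bodies have a given excluded volume. There the Fourier coefficients have rigid signs, which exclude polar order at every density (Example \ref{ex:plane}). We are not aware of an earlier proof or disproof of polar order for convex particles in three dimensions, or of an analogue of Theorem \ref{thm:kernel}.

Theorem \ref{thm:dilute} rests on an affine invariant estimate: the odd part of $v$ is at most a constant times $\sqrt v$. An entropy argument then bounds the mean of $v$ under a minimizer, uniformly in the shape, and the usual mean-field contraction argument applies. For Theorem \ref{thm:kernel} we prescribe the curvature function of $K$, so that $v_K$ has only finitely many modes. We start from bodies of constant brightness, which go back to Blaschke (see \cite[Chapter 3]{Gardner}) and whose excluded volumes have no nonconstant even modes. The nonlinearity of the Minkowski problem then lets us give each low mode either sign.

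\section{Curvature functions and examples}\label{sec:examples}

This section introduces the bodies used in Theorem \ref{thm:kernel}. For a function $f$ on $[-1,1]$ we write $f_\ell=\frac{2\ell+1}{2}\int_{-1}^1 fP_\ell\,dt$. If $f$ is continuous and $f_1=0$, set
\begin{equation}\label{eq:T}
\cT f(t):=\frac{2}{1-t^2}\int_t^1 s f(s)\,ds=-\frac{2}{1-t^2}\int_{-1}^t s f(s)\,ds .
\end{equation}
By the first formula for $t\ge0$ and the second for $t\le0$, the value $\cT f(t)$ is a weighted average of $f$. Hence $\cT1=1$, $\cT$ preserves positivity, and $\|\cT f\|_\infty\le\|f\|_\infty$. It also preserves parity and maps polynomials to polynomials.

For a polynomial $f$ that is positive on $[-1,1]$ and has $f_1=0$, put
\[
R:=\sqrt{\cT f},\qquad H:=R+\frac fR .
\]
Proposition \ref{prop:formula} below gives a convex body of revolution $K_f$ whose principal radii of curvature, at the point with outer normal $u$, are $R$ and $f/R$ evaluated at $u\cdot e_3$. It also shows that $|K_f|\,v_{K_f}=\sum_\ell B_\ell P_\ell$, where $B_1=0$ and
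\begin{equation}\label{eq:B}
B_\ell=(-1)^{\ell+1}\,\frac{8\pi\, f_\ell\, H_\ell}{(2\ell+1)(\ell-1)(\ell+2)},\qquad \ell\ge2 .
\end{equation}
If $f-1$ is odd, then $K_f$ has constant brightness, and $B_\ell=0$ for all even $\ell\ge 2$.

Near the ball one has $H_\ell=f_\ell$ to first order. At that order, even modes are attractive and odd modes are repulsive. In the plane this sign rule is exact.

\begin{example}\label{ex:plane}
Let $K\subset\R^2$ be a convex body with support function $h$, and let $K_\theta$ be its rotation by $\theta$. For $n\neq0$, the $n$-th Fourier coefficient of $\theta\mapsto|K-K_\theta|$ is a positive multiple of $(-1)^n(1-n^2)|\hat h(n)|^2$; see \cite{Taylor}. It is nonnegative for odd $n$. Averaging a polar density with its rotation by $\pi$ therefore does not raise the energy, and it strictly lowers $\Ent$. So all minimizers are apolar, at every density.
\end{example}

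In space the rule fails, already for a kernel with two modes.

\begin{example}\label{ex:two}
Let $f=1+\epsilon P_5+\delta P_3$. We have $q:=\cT P_5=t^3(9t^2-5)/4$ and
\[
\int_0^1t^{10}(1-t^2)(9t^2-5)^3\,dt=\frac{7360}{46189}>0 .
\]
For $\delta=0$, formulas \eqref{eq:Lambda} and \eqref{eq:expansion} below and an integration by parts give
\[
H_3=\frac{35}{32}\,\epsilon^3\int_{-1}^1t(1-t^2)q^3\,dt+O(\epsilon^4),\qquad H_5=\epsilon+O(\epsilon^2).
\]
Fix a small $\epsilon>0$, so that $H_3,H_5>0$, and then take $\delta<0$ close to zero. By \eqref{eq:B},
\[
|K_f|\,v_{K_f}=B_0+B_3P_3+B_5P_5,\qquad B_3<0<B_5 .
\]
All apolar densities have the same energy, so the uniform density is the only possible apolar minimizer. The density $1+P_3(m\cdot e_3)$ has strictly smaller energy. Hence every minimizer is polar for large $\varphi$.
\end{example}

Section \ref{sec:dilute} contains the proof of Theorem \ref{thm:dilute}. Section \ref{sec:dense} treats bodies of revolution: we derive \eqref{eq:B} in Section \ref{sec:formula}, prove Theorem \ref{thm:kernel} in Section \ref{sec:brightness}, and prove Theorem \ref{thm:universal} and Corollary \ref{cor:phases} in Section \ref{sec:phases}.

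\section{Proof of Theorem \ref{thm:dilute}}\label{sec:dilute}

We begin with the facts from convex geometry that we use; see \cite{Schneider}. Let $h_K$ and $S_K$ be the support function and the surface area measure of $K$. For convex bodies $K,K'\subset\R^3$,
\begin{equation}\label{eq:mixed}
|K+K'|=|K|+|K'|+\int_{S^2}h_{K'}\,dS_K+\int_{S^2}h_K\,dS_{K'},
\qquad \int_{S^2}u\,dS_K(u)=0 .
\end{equation}
The mixed volume $\frac13\int h_{K'}\,dS_K$ is unchanged when a linear map of determinant $\pm1$ is applied to both bodies. Surface area is monotone under inclusion of convex bodies. Finally, by John's theorem, a translate of $K$ satisfies $\Theta B\subset K\subset3\Theta B$, where $B$ is the unit ball and $\Theta$ is a positive definite matrix.

It follows from \eqref{eq:mixed} that
\begin{equation}\label{eq:D}
|K-K'|-|K+K'|=D(K',K)+D(K,K'),\qquad D(K',K):=\int\big(h_{K'}(-u)-h_{K'}(u)\big)\,dS_K(u),
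\end{equation}
and that $D$ is invariant under separate translations of its two arguments. We denote the odd part of the excluded volume by
\[
w(g):=\tfrac12\big(v(g)-v(-g)\big).
\]
In this section, $C$ and $c$ are positive universal constants whose values may change.

\begin{lemma}\label{lem:criterion}
The functional $\cF_\varphi$ has a minimizer. Every minimizer is continuous and positive, and has the form
\begin{equation}\label{eq:EL}
\rho=Z^{-1}e^{-\varphi U},\qquad U(g):=\int v(g^{-1}g')\rho(g')\,d\mu(g').
\end{equation}
It is apolar if
\begin{equation}\label{eq:criterion}
\varphi^2\iint w(g^{-1}g')^2\rho(g)\rho(g')\,d\mu\,d\mu<1 .
\end{equation}
\end{lemma}

\begin{proof}
The sublevel sets of $\Ent$ are weakly compact in $L^1$, and the energy is weakly continuous on them. So a minimizer $\rho$ exists. Compare it with $(1-s)\rho+s\rho'$, use the convexity of $\Ent$, and let $s\downarrow0$. This shows that $\rho$ minimizes $\rho'\mapsto\Ent(\rho')+\varphi\int U\rho'\,d\mu$. The unique minimizer of that functional is the Gibbs density \eqref{eq:EL}. This part of the proof applies to any continuous symmetric kernel.

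Let $\bar\rho(g)=\frac12(\rho(g)+\rho(-g))$ and write $\rho=(1+\psi)\bar\rho$, so that $\psi$ is odd. Since $w$ is odd,
\[
\tfrac12\big(U(g)-U(-g)\big)=\int w(g^{-1}g')\psi(g')\bar\rho(g')\,d\mu(g').
\]
By \eqref{eq:EL} we have $\psi(g)=-\tanh\big(\frac\varphi2(U(g)-U(-g))\big)$. Using $|\tanh x|\le|x|$ and the Cauchy--Schwarz inequality, we get
\[
\int\psi^2\bar\rho\,d\mu\le\varphi^2\Big(\iint w(g^{-1}g')^2\bar\rho(g)\bar\rho(g')\,d\mu\,d\mu\Big)\int\psi^2\bar\rho\,d\mu .
\]
As $w^2$ is even, $\bar\rho$ may be replaced by $\rho$ in the double integral. Thus \eqref{eq:criterion} forces $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilute}$(ii)$]
Let $I$ be the intersection of $K$ with its axis, let $\lambda$ be the length of $I$, and let $E$ be a circular section of $K$ of maximal radius $\varrho$. By convexity and symmetry, $I$ is also the projection of $K$ on the axis.

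With the origin at the midpoint of $I$ we have $I\subset K\subset I+\varrho B$. With the origin at the center of $E$ we have $E\subset K\subset E+\lambda B$. In the first case $h_I$ is even, and in the second case $h_E$ is even. So, for a suitable origin,
\[
|h_K(u)-h_K(-u)|\le\min(\varrho,\lambda)\qquad\text{for all }u\in S^2 .
\]
The body $K$ lies in a cylinder of radius $\varrho$ and height $\lambda$, and it contains the convex hull of $E\cup I$. Its surface area is therefore at most $2\pi\varrho(\varrho+\lambda)$, and its volume is at least $\pi\varrho^2\lambda/3$. Applying \eqref{eq:D} with $K'=gK$ gives
\[
|w(g)|\le\frac{2\pi\varrho(\varrho+\lambda)\min(\varrho,\lambda)}{\pi\varrho^2\lambda/3}
=6\Big(1+\frac{\min(\varrho,\lambda)}{\max(\varrho,\lambda)}\Big)\le12 .
\]
Hence \eqref{eq:criterion} holds for $\varphi<1/12$.
\end{proof}

For part $(i)$, the bound on $w$ has to depend on the relative orientation. With $\Theta$ as above, put
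\[
A_g:=\Theta^{-1}g\,\Theta,\qquad N(g):=\max\big(\|A_g\|,\|A_g^{-1}\|\big),
\]
where $\|\cdot\|$ is the operator norm. Then $|\det A_g|=1$, $N\ge1$, $N(g^{-1})=N(g)$ and $N(gg')\le N(g)N(g')$.

\begin{lemma}\label{lem:odd}
For all $g\in G$ we have $cN(g)\le v(g)\le CN(g)$ and $w(g)^2\le Cv(g)$.
\end{lemma}

\begin{proof}
Let $K_0=\Theta^{-1}K$ and $A=A_g$. Then $B\subset K_0\subset3B$ and $v(\pm g)=|K_0\mp AK_0|/|K_0|$. Let $s_1\ge s_2\ge s_3$ be the singular values of $A$, whose product is $1$. Use coordinates along the principal axes of the ellipsoid $AB$. The convex set $K_0-AK_0$ contains the cross-polytope with half-axes $\max(1,s_i)$, and it lies in the box with half-sides $6\max(1,s_i)$. The first claim follows because
\[
\prod_{i=1}^3\max(1,s_i)=\max(s_1,s_1s_2)=\max(s_1,1/s_3)=N(g).
\]

Every point of $AK_0\subset3AB$ is within distance $3s_2$ of the major axis of $AB$. If $I$ is the orthogonal projection of $AK_0$ on this axis, then $|h_{AK_0}-h_I|\le3s_2$ on $S^2$. Since $I$ is a segment, $h_I(-u)-h_I(u)$ is linear in $u$, and its integral against $S_{K_0}$ is zero. The surface area of $K_0$ is at most $36\pi$, so
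\[
|D(AK_0,K_0)|\le216\pi\,s_2 .
\]
By the invariance of mixed volumes, $D(K_0,AK_0)=D(A^{-1}K_0,K_0)$. The middle singular value of $A^{-1}$ is $1/s_2$, so the same argument bounds this term by $216\pi/s_2$. By \eqref{eq:D}, $|w(g)|\le C\max(s_2,1/s_2)$. Finally,
\[
s_2^2\le s_1s_2\le N(g),\qquad s_2^{-2}\le\frac1{s_2s_3}=s_1\le N(g),
\]
which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:energy}
If $0<\varphi\le1$ and $\rho$ minimizes $\cF_\varphi$, then
\[
\cE:=\iint v(g^{-1}g')\rho(g)\rho(g')\,d\mu\,d\mu\le\frac{C}{\varphi}\log\frac e\varphi .
\]
\end{lemma}

\begin{proof}
Let $\Omega_x=\{g:N(g)\le x\}$ and $\kappa=\mu(\Omega_2)$. We have $\kappa>0$ because $\Omega_2$ is a neighborhood of the identity. We first show that
\begin{equation}\label{eq:growth}
\mu(\Omega_x)\le5^9x^{18}\kappa\qquad\text{for all }x\ge1 .
\end{equation}
The matrices $A_g$ with $g\in\Omega_x$ lie in a ball of radius $x$ in a normed space of dimension $9$. Choose a maximal family $A_{g_i}$ among them with mutual distances larger than $1/(2x)$. By comparison of volumes, it has at most $(1+4x^2)^9$ elements. For each $g\in\Omega_x$ there is an $i$ with $\|A_g-A_{g_i}\|\le1/(2x)$. Then $\|A_{g_i^{-1}g}-\mathrm{Id}\|\le1/2$, so $g\in g_i\Omega_2$. The invariance of $\mu$ gives \eqref{eq:growth}.

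Since $\Omega_x$ is empty for $x<1$, Lemma \ref{lem:odd} and \eqref{eq:growth} yield
\[
\int e^{-\varphi v/4}\,d\mu\le\int e^{-c\varphi N}\,d\mu=\int_0^\infty c\varphi\,e^{-c\varphi x}\mu(\Omega_x)\,dx\le C\varphi^{-18}\kappa .
\]
For each fixed $g$, the Gibbs variational principle and the invariance of $\mu$ give
\[
\Ent(\rho)+\frac\varphi4\int v(g^{-1}g')\rho(g')\,d\mu(g')\ge-\log\int e^{-\varphi v/4}\,d\mu .
\]
Integrating against $\rho(g)$, we obtain
\begin{equation}\label{eq:lower}
\Ent(\rho)+\frac\varphi4\cE\ge\log\frac1\kappa-C-18\log\frac1\varphi .
\end{equation}

Now compare $\rho$ with the uniform density on $\Omega_2$. For $g,g'\in\Omega_2$ we have $N(g^{-1}g')\le4$, hence $v(g^{-1}g')\le C$. Therefore
\begin{equation}\label{eq:upper}
\Ent(\rho)+\frac\varphi2\cE\le\log\frac1\kappa+C\varphi .
\end{equation}
Subtract \eqref{eq:lower} from \eqref{eq:upper}. The constant $\kappa$, which carries all the dependence on $K$, cancels, and the lemma follows.
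\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilute}$(i)$]
By Lemmas \ref{lem:odd} and \ref{lem:energy}, for $\varphi\le 1$ the left side of \eqref{eq:criterion} is at most $C\varphi\log(e/\varphi)$. This is less than $1$ when $\varphi$ is below a universal constant. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{Bodies of revolution at high density}\label{sec:dense}

From now on all bodies are bodies of revolution, and densities are defined on $S^2$.

\subsection{The excluded volume formula}\label{sec:formula}

The construction below is the classical explicit solution of the Minkowski problem for bodies of revolution. A factorization of the Legendre coefficients into shape functionals, of the kind given in \eqref{eq:B}, appears in \cite{PV15}. We include the short proof in the form that we need.

\begin{proposition}\label{prop:formula}
Let $f$ be a polynomial that is positive on $[-1,1]$ and has $f_1=0$. There is a strictly convex body of revolution $K_f$, with real analytic boundary, whose principal radii of curvature are $R$ and $f/R$. The Legendre coefficients of $|K_f|\,v_{K_f}$ satisfy $B_1=0$ and \eqref{eq:B}. If $f\to1$ with bounded degree, then $K_f$ converges to the unit ball.
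\end{proposition}

\begin{proof}
The function $R$ is positive and analytic near $[-1,1]$. Differentiating $(1-t^2)R^2=2\int_t^1sf(s)\,ds$ gives
\begin{equation}\label{eq:R}
(1-t^2)R'=t\,(R-f/R).
\end{equation}
In particular $R'(0)=0$, so $R'/t$ is analytic. Define $h$ by $h''=-R'/t$, $h(0)=R(0)$ and $h'(0)=0$. Then $h-th'=R$, since both sides have the same derivative and agree at $0$. By \eqref{eq:R},
\[
(1-t^2)h''-th'+h=f/R .
\]
These two expressions are the eigenvalues of $\nabla^2h+h\,\mathrm{Id}$ for the function $h(u\cdot e_3)$ on $S^2$. They are positive. Hence $h(u\cdot e_3)$ is the support function of a convex body $K_f$ with these principal radii of curvature \cite[Section 2.5]{Schneider}. Its boundary is parametrized by the analytic embedding $u\mapsto hu+\nabla h$. Its surface area measure has density $f(u\cdot e_3)$, the product of the radii, with respect to the area measure $du$ on $S^2$. If $f\to1$ with bounded degree, then $R\to1$ in $C^2$, and so $h\to1$ uniformly.

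The sum of the radii is $H=(\Delta+2)h$, where $\Delta$ is the spherical Laplacian. Hence $H_\ell=-(\ell-1)(\ell+2)h_\ell$. By \eqref{eq:mixed},
\[
|K_f|\,v_{K_f}(m\cdot m')=2|K_f|+\int_{S^2}\big(h(-u\cdot m')f(u\cdot m)+h(u\cdot m)f(-u\cdot m')\big)\,du .
\]
The Funk--Hecke identity states that
\[
\int_{S^2}P_\ell(u\cdot m)P_j(u\cdot m')\,du=\frac{4\pi\,\delta_{\ell j}}{2\ell+1}\,P_\ell(m\cdot m').
\]
It gives $B_\ell=(-1)^\ell\,8\pi f_\ell h_\ell/(2\ell+1)$ for $\ell\ge1$. This vanishes for $\ell=1$, and it equals \eqref{eq:B} for $\ell\ge2$.
\end{proof}

\subsection{Bodies of constant brightness}\label{sec:brightness}

In view of \eqref{eq:B}, we look for a body with $f_\ell=0$ and $H_\ell\ne0$ for all $2\le\ell\le L$. At such a body, the coefficients $B_2,\dots,B_L$ can be moved independently in either direction.

Let $p$ be a continuous odd function with $p_1=0$, and let $q=\cT p$. For $j=2,3$, set
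\[
\Lambda_j(p):=2j\,q^{j-1}p-2(j-1)\,q^j .
\]
The map $p\mapsto\Lambda_j(p)$ is continuous in the uniform norm. The function $\Lambda_2(p)$ is even, and $\Lambda_3(p)$ is odd. By \eqref{eq:T} we have $(1-t^2)q'=2t(q-p)$, and therefore
\begin{equation}\label{eq:Lambda}
\Lambda_j(p)=-\frac{\big((1-t^2)q^j\big)'}{t}\qquad\text{for }0<|t|<1 .
\end{equation}
If $p$ is a polynomial and $f=1+\epsilon p$, then $H=(2+\epsilon q+\epsilon p)(1+\epsilon q)^{-1/2}$. Expanding in $\epsilon$ gives, uniformly on $[-1,1]$,
\begin{equation}\label{eq:expansion}
H=2+\epsilon p-\frac{\epsilon^2}{8}\Lambda_2(p)+\frac{\epsilon^3}{16}\Lambda_3(p)+O(\epsilon^4).
\end{equation}
For $\ell\ge2$, let $j(\ell)=2$ if $\ell$ is even and $j(\ell)=3$ if $\ell$ is odd. Define the homogeneous form
\[
Q_\ell(p):=\int_{-1}^1\Lambda_{j(\ell)}(p)\,P_\ell\,dt .
\]

\begin{lemma}\label{lem:nonzero}
For every $L\ge2$ there is an odd polynomial $p$, orthogonal to $P_0,\dots,P_L$, such that $Q_\ell(p)\ne0$ for all $2\le\ell\le L$.
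\end{lemma}

\begin{proof}
Let $X_L$ be the space of continuous odd functions that are orthogonal to $P_0,\dots,P_L$. We first fix $\ell\in\{2,\dots,L\}$ and show that $Q_\ell$ does not vanish identically on $X_L$.

The function $P_\ell(t)/t$ is not constant. So $\omega(t):=(1-t^2)(P_\ell(t)/t)'$ has a strict constant sign on some open interval $J\subset(0,1)$. Take $q\in C_c^\infty(J)$, extend it to an odd function on $[-1,1]$, and set
\[
p:=-\frac{\big((1-t^2)q\big)'}{2t}.
\]
Then $p$ is smooth and odd, $p_1=0$, and $\cT p=q$. By \eqref{eq:Lambda}, parity and an integration by parts,
\begin{equation}\label{eq:Q}
Q_\ell(p)=2\int_J\omega\,q^{j(\ell)}\,dt .
\end{equation}
The requirement $p\in X_L$ imposes at most $L$ linear conditions on $q$. If $\ell$ is even, any nonzero $q$ that satisfies them gives $Q_\ell(p)\neq0$.

Suppose that $\ell$ is odd. Let $n=2L+1$, and choose $\gamma_1,\dots,\gamma_n\in C_c^\infty(J)$ with disjoint supports and $2\int_J\omega\gamma_i^3\,dt=1$. For $q=\sum_i x_i\gamma_i$, formula \eqref{eq:Q} reads $Q_\ell(p)=\sum_ix_i^3$. The admissible vectors $x$ form a subspace $Y\subset\R^n$ with $\dim Y\ge L+1>n/2$.

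Assume that $\sum_ix_i^3=0$ on $Y$. By polarization, $\sum_ix_iy_iz_i=0$ for all $x,y,z\in Y$. Let $S$ be the set of coordinates that do not vanish identically on $Y$, and pick $x\in Y$ with $x_i\neq0$ for all $i\in S$. The bilinear form $(y,z)\mapsto\sum_{i\in S}x_iy_iz_i$ is nondegenerate on $\R^S$ and vanishes on $Y\times Y$. Hence $\dim Y\le|S|/2\le n/2$, a contradiction.

We have shown that each $Q_\ell$ is nonzero somewhere on $X_L$. The polynomials in $X_L$ are uniformly dense in $X_L$: approximate by odd polynomials and subtract the components of degree at most $L$. By continuity, there is a finite-dimensional space of polynomials in $X_L$ on which none of $Q_2,\dots,Q_L$ vanishes identically. On this space their product is a nonzero polynomial function, and any $p$ at which the product is nonzero has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
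Take $p$ from Lemma \ref{lem:nonzero}, and let $\mathcal J$ be the finite set of degrees $j$ with $p_j\ne0$. These degrees are odd and larger than $L$. Consider $f^0=1+\epsilon p$ and the corresponding function $H^0$.

Let $2\le\ell\le L$. In \eqref{eq:expansion}, the term of order $\epsilon$ does not contribute to $H^0_\ell$, because $p_\ell=0$. If $\ell$ is odd, the term of order $\epsilon^2$ does not contribute either, by parity. Thus $H^0_\ell$ is a nonzero multiple of $\epsilon^{j(\ell)}Q_\ell(p)$, up to an error $O(\epsilon^{j(\ell)+1})$. For $j\in\mathcal J$ we have $f^0_jH^0_j=\epsilon^2p_j^2+O(\epsilon^3)$. We can therefore fix $\epsilon>0$, as small as we wish, such that $f^0>0$ and
\begin{equation}\label{eq:base}
H^0_\ell\ne0\quad(2\le\ell\le L),\qquad f^0_jH^0_j>0\quad(j\in\mathcal J).
\end{equation}

For small $\delta=(\delta_2,\dots,\delta_L)$, let $f^\delta=f^0+\sum_{\ell=2}^L\delta_\ell P_\ell$. The corresponding coefficients $H^\delta_\ell$ depend smoothly on $\delta$. By \eqref{eq:B}, for $2\le\ell\le L$ the coefficient $B_\ell$ of $K_{f^\delta}$ is a nonzero constant times $\delta_\ell H^\delta_\ell$. The map $\delta\mapsto(B_2,\dots,B_L)$ thus vanishes at $0$, and by \eqref{eq:base} its differential there is diagonal and invertible. By the inverse function theorem, for every small $\eta'>0$ there is a $\delta$, tending to zero with $\eta'$, such that $B_\ell=\eta'b_\ell$ for $2\le\ell\le L$.

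For small $\eta'$, \eqref{eq:B} and \eqref{eq:base} give $B_j>0$ for all $j\in\mathcal J$. Every other $B_j$ with $j\ge1$ is zero, because $f^\delta_j=0$. Dividing by the volume, we obtain \eqref{eq:kernel} for $K=K_{f^\delta}$, with $\eta=\eta'/|K|$. The constant $a$ is the mean of $v_K$, so it is positive. By Proposition \ref{prop:formula}, $K$ is close to the unit ball when $\epsilon$ and $\eta'$ are small.
\end{proof}

\subsection{The ordered phases}\label{sec:phases}

We call $\rho$ a polynomial density if it is a positive probability density that is the restriction to $S^2$ of a polynomial. By the addition theorem for spherical harmonics, $\cE_{P_j}(\rho)$ is a positive multiple of the squared norm of the component of $\rho$ of degree $j$. So the term $r$ in \eqref{eq:kernel} satisfies
\begin{equation}\label{eq:r}
\cE_r(\rho)\ge0\ \text{ for all }\rho,\qquad
\cE_r(\rho)=0\ \text{ for polynomial densities of degree at most }L .
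\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Subtracting a constant from $k$ changes neither the minimizers nor the ground states, so we may assume $k_0=k_1=0$. By the Weierstrass theorem, there are polynomials $k^{(n)}$ in the span of $P_2,\dots,P_n$ with
\[
\tau_n:=\|k^{(n)}-k\|_\infty\to0 .
\]
Theorem \ref{thm:kernel}, with $L=n$, gives bodies $K_n$ with $v_{K_n}=a_n+\eta_nk^{(n)}+r_n$.

Let $\rho$ minimize $\cF_\varphi$ for $K_n$, and let $\rho^*$ be a polynomial density of degree at most $n$. The inequality $\cF_\varphi(\rho)\le\cF_\varphi(\rho^*)$ and \eqref{eq:r} give
\begin{equation}\label{eq:compare}
\Ent(\rho)+\frac{\varphi\eta_n}2\cE_k(\rho)\le\Ent(\rho^*)+\frac{\varphi\eta_n}2\cE_k(\rho^*)+\varphi\eta_n\tau_n .
\end{equation}

We prove $(i)$. With $\varphi=\beta/\eta_n$, inequality \eqref{eq:compare} shows that $\limsup_n\cG_\beta(\rho_n)\le\cG_\beta(\rho^*)$ for every polynomial density $\rho^*$. By the first part of the proof of Lemma \ref{lem:criterion}, the minimizers of $\cG_\beta$ are continuous and positive. They are therefore uniform limits of polynomial densities. It follows that $\cG_\beta(\rho_n)\to\min\cG_\beta$.

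In particular the entropies $\Ent(\rho_n)$ are bounded. So every subsequence has a further subsequence that converges weakly in $L^1$ to some density $\rho_\infty$. Along it, $\cE_k(\rho_n)\to\cE_k(\rho_\infty)$. By lower semicontinuity of $\Ent$, the limit $\rho_\infty$ minimizes $\cG_\beta$, and hence $\Ent(\rho_n)\to\Ent(\rho_\infty)$. Since $\log\rho_\infty$ is continuous,
\[
\int\rho_n\log\frac{\rho_n}{\rho_\infty}\,d\sigma=\Ent(\rho_n)-\int\rho_n\log\rho_\infty\,d\sigma\to0 .
\]
Pinsker's inequality gives $\rho_n\to\rho_\infty$ in $L^1$.

We prove $(ii)$. The set of probability measures on $S^2$ is compact and $\cE_k$ is continuous on it. So there is $\theta>0$ such that every measure with $\cE_k\le\min\cE_k+4\theta$ is within distance $\varepsilon$ of a ground state. Polynomial densities are weakly dense, so we can choose one with $\cE_k(\rho^*)\le\min\cE_k+\theta$. Choose $n\ge\deg\rho^*$ with $\tau_n\le\theta$. Since $\Ent(\rho)\ge0$, inequality \eqref{eq:compare} gives
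\[
\cE_k(\rho)\le\min\cE_k+3\theta+\frac{2\Ent(\rho^*)}{\varphi\eta_n}.
\]
The last term is at most $\theta$ for all large $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phases}]
We apply Theorem \ref{thm:universal}$(ii)$ to three kernels.

For $(i)$, take
\[
k=1-P_3=\tfrac12(1-t)(5t^2+5t+2).
\]
It is orthogonal to $t$, it vanishes at $t=1$, and it is positive on $[-1,1)$. Its ground states are the point masses. Their polarization has norm $1$, and the polarization is weakly continuous.

For $(ii)$, take the even kernel $k=t^2(1-t^2)+P_2$. Both terms have nonnegative energy. The first has zero energy exactly when the measure $\nu$ is carried by three orthogonal axes. The second has zero energy exactly when $\int mm^\top d\nu=\frac13\mathrm{Id}$. Thus the ground states are the measures that give mass $1/3$ to each of three orthogonal axes.

For $(iii)$, take
\[
k=(1-t)\big(t+\tfrac13\big)^2e^{\alpha t}+P_2 .
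\]
The integral $\int_{-1}^1t\,k(t)\,dt$ is positive for large positive $\alpha$ and negative for large negative $\alpha$. We choose $\alpha$ so that it vanishes. Again both terms have nonnegative energy. The first has zero energy exactly when any two distinct points of the support have inner product $-1/3$. In that case the support lies in the vertex set $\{m_1,\dots,m_4\}$ of a regular tetrahedron. The matrices $m_im_i^\top$ are linearly independent and their sum is $\frac43\mathrm{Id}$. So the second term has zero energy exactly when all four weights equal $1/4$.

Finally, the axially symmetric probability measures form a compact set, and such a measure can have finite support only if it is carried by its axis. This set is therefore at positive distance from the compact sets of ground states in cases $(ii)$ and $(iii)$.
\end{proof}

\end{document}
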